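\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pj}{\mathbf P}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cX}{\mathscr X}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{One-variable decoupling and a uniform bound\\
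for positive-dimensional singular loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX\subseteq\Pj^n_{\Z}$ be quasiprojective and smooth over $\Z$. We show
that the section of $\cX_{\F_q}$ by a uniform form of degree $d$ has a
positive-dimensional singular locus with probability at most
$(n+1)^4(nd)^{2n}q^{-d}$. This holds for every prime power $q$, as soon as $d$
is at least the degree of the equations of $\cX$. The bound implies the
higher-jet estimates of Zhang and Yang for all orders at once, and hence
Poonen's Conjecture~5.2. The same argument gives their estimate for complete
intersections. The proof cuts the conormal variety by $n$ equations, each of
which contains a fresh random polynomial in one coordinate. It needs only
B\'ezout's theorem and elementary dimension theory.
\end{abstract}

\section{Introduction}\label{sec:introduction}

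Fix $n\ge1$ and a quasiprojective subscheme $\cX\subseteq\Pj^n_{\Z}$, smooth
over $\Z$ of relative dimension $r$. For a prime power $q$, put
$K=\overline{\F}_q$ and $X=\cX_K$. Draw $f$ uniformly from the space $S_{d,q}$
of forms of degree $d$ in $\F_q[x_0,\ldots,x_n]$, and write $H_f$ for its zero
scheme. For $x\in X(K)$, let $\fm_x\subseteq\mathcal O_{X,x}$ be the maximal
ideal and let $f_x\in\mathcal O_{X,x}$ be a local equation of $H_f$. Set
\[
 \Sing(H_f\cap X)=\{x\in X(K):f_x\in\fm_x^2\}.
\]
These are the points at which $H_f\cap X$ fails to be smooth of dimension
$r-1$. We identify every locus with its set of $K$-points, so a locus has
positive dimension exactly when it is infinite.

In his work on an arithmetic Bertini theorem, Poonen conjectured
\cite[Conjecture~5.2]{Poonen} that, for integral $\cX$ and all large primes $p$
and degrees $d$,
\begin{equation}\label{eq:conjecture}
 \Prob_{f\in S_{d,p}}\bigl(\dim\Sing(H_f\cap X)\ge1\bigr)<c/p^2,
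\end{equation}
with $c$ depending only on $\cX$. Wang obtained a bound of this shape for
projective arithmetic varieties, under hypotheses on the fibers
\cite[Lemma~6.3]{Wang}. Zhang and Yang \cite{ZY} proved the conjecture by
slicing along random Frobenius orbits.

Their main theorem concerns jets of any order $m\ge1$. Let $J_m(f)$ be the zero
locus of the $m$th principal-parts jet of $f|_X$. The value of this jet at $x$
is the class of $f_x$ modulo $\fm_x^{m+1}$, so
\begin{equation}\label{eq:jets}
 J_m(f)=\{x\in X(K):f_x\in\fm_x^{m+1}\}\subseteq J_1(f)=\Sing(H_f\cap X).
\end{equation}
With $N_m=\binom{r+m}{m}$ and $\lambda_m(d)=\floor{m(d+1)/(m+1)}$, it is shown
in \cite[Theorem~1.1]{ZY} that for large $p$ and $d$
\begin{equation}\label{eq:ZY}
 \Prob_{f\in S_{d,p}}\bigl(\dim J_m(f)\ge1\bigr)
 \le C(d+1)^{N_m}p^{-\lambda_m(d)},
\end{equation}
where $C$ and the thresholds depend on $\cX$ and $m$. We give a short proof of
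a stronger bound. Choose $d_0\ge1$ such that $\cX$ is an open subscheme of a
closed subscheme of $\Pj^n_{\Z}$ defined by finitely many forms of degree at
most $d_0$, and put
\[
 B(d)=(n+1)^4(nd)^{2n}.
\]

\begin{theorem}[Jet estimate]\label{thm:jet}
For every $m\ge1$, every prime power $q$, and every $d\ge d_0$,
\begin{equation}\label{eq:main}
 \Prob_{f\in S_{d,q}}\bigl(\dim J_m(f)\ge1\bigr)
 \le B(d)\,q^{-d}\le C_m\,q^{-\lambda_m(d)},
\end{equation}
where $C_m\ge1$ depends only on $n$ and $m$. In particular, \eqref{eq:ZY}
holds.
\end{theorem}

\begin{corollary}[Poonen's conjecture]\label{cor:poonen}
For every prime power $q$ and every $d\ge d_0$, the probability that
$\dim\Sing(H_f\cap X)\ge1$ is at most $C_1q^{-\ceil{d/2}}$. Given $A>0$, it is
at most $q^{-A}$ for all $d$ beyond a threshold independent of $q$. In
particular, \eqref{eq:conjecture} holds.
\end{corollary}

Now let $1\le c\le r$, and let $\mathbf f=(f_1,\ldots,f_c)$ consist of
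independent uniform forms $f_i\in S_{d_i,q}$. The rank-degeneracy locus
$\Sigma_c(\mathbf f)$ is the set of points of
$X\cap H_{f_1}\cap\cdots\cap H_{f_c}$ at which the classes of
$(f_1)_x,\ldots,(f_c)_x$ in $\fm_x/\fm_x^2$ are linearly dependent.

\begin{theorem}[Complete-intersection estimate]\label{thm:ci}
For every prime power $q$, if $d_{\min}=\min_id_i\ge d_0$, then
\begin{equation}\label{eq:ci}
 \Prob\bigl(\dim\Sigma_c(\mathbf f)\ge1\bigr)
 \le\sum_{i=1}^cB(d_i)\,q^{-d_i}
 \le C_1\sum_{i=1}^cq^{-\ceil{d_i/2}}
 \le cC_1\,q^{-\ceil{d_{\min}/2}}.
\end{equation}
\end{theorem}

The last two bounds imply those of \cite[Theorem~1.3]{ZY}, which carry the
extra factors $(d_i+1)^{r+1}$ and $(d_{\min}+1)^{r+1}$.

\begin{remark}\label{rem:sharp}
If $\cX$ is a line, then $J_m(f)$ is infinite exactly when $f$ vanishes on $X$,
which has probability $q^{-(d+1)}$. So the exponent $d$ in \eqref{eq:main} is
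within $1$ of the best that can hold for all $\cX$.
\end{remark}

\subsection*{The decoupling argument}

Work in an affine chart with coordinates $z_1,\ldots,z_n$, and let $F$ be the
dehomogenization of $f$. The section is singular at $x$ when $F(x)=0$ and
$(x,\nabla F(x))$ lies on the conormal variety of $X$, which has dimension $n$.
If there are infinitely many such $x$, some coordinate takes infinitely many
values on them, say $t=z_n$. Sorting monomials by their degree in the other
variables gives
\[
 F=F_0+z_1g_1(t)+\cdots+z_{n-1}g_{n-1}(t)+g_n(t).
\]
Each of the $n$ polynomials $\partial_1F,\ldots,\partial_{n-1}F,F$ then
contains a new random summand $g_i(t)$. On a variety where $t$ is nonconstant,
at most one choice of $g_i$ makes the $i$th equation hold identically. So with
high probability the $n$ equations cut every such variety down to points. The
derivative in the direction of $t$ is never used.

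Imposing the equations one at a time and counting components by B\'ezout's
theorem is Poonen's method \cite[Lemma~2.6]{Poonen}. What we change is the
decomposition of $F$ and the variety being cut. Section~\ref{sec:literature}
describes the relation to this and other work.

\subsection*{Organization}

Section~\ref{sec:geometry} records two standard geometric facts.
Section~\ref{sec:local} contains the decoupling argument and proves
Theorem~\ref{thm:jet} and Corollary~\ref{cor:poonen}. Section~\ref{sec:ci}
proves Theorem~\ref{thm:ci} and discusses consequences and earlier work.

\section{Component counts and conormal strata}\label{sec:geometry}

In this section $K$ may be any algebraically closed field. For $D\ge1$, say that
a subset of $K^N$ has \emph{type $D$} if it is Zariski open in the common zero
set of finitely many polynomials of degree at most $D$.

\subsection{Counting components}

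The degree of an affine variety is the degree of its projective closure. We use
B\'ezout's theorem in the following form
\cite[Theorems~I.7.2 and~I.7.7]{Hartshorne}. If $W\subseteq K^N$ is closed and
irreducible, and a polynomial $h$ of degree at most $D$ does not vanish
identically on $W$, then the irreducible components of $W\cap V(h)$ have
dimension $\dim W-1$, and their degrees sum to at most $D\deg W$.

\begin{lemma}[Number of components]\label{lem:components}
A subset of $K^N$ of type $D$ has at most $D^N$ irreducible components.
\end{lemma}

\begin{proof}
For closed $Y\subseteq K^N$, put $w(Y)=\sum_W(\deg W)D^{\dim W}$, the sum
running over the irreducible components $W$ of $Y$. If $\deg h\le D$, then
$w(W\cap V(h))\le w(W)$ for each $W$. This is trivial when $h$ vanishes on $W$,
and is B\'ezout's theorem otherwise. Hence $w(Y\cap V(h))\le w(Y)$. Since
$w(K^N)=D^N$, the zero set of finitely many such $h$ has $w\le D^N$. Each
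component contributes at least $1$ to $w$, and passing to an open subset does
not increase the number of components.
\end{proof}

\subsection{Conormal strata}

Let $\cG\subseteq K[z_1,\ldots,z_n]$ be a finite set of polynomials of degree at
most $d$, where $d\ge1$. For $x\in V(\cG)$, put
\[
 N_{\cG}(x)=\operatorname{span}_K\{\nabla G(x):G\in\cG\}\subseteq K^n.
\]
For $0\le\rho\le n$, define
\[
 Z_\rho=\{(x,\xi)\in K^n\times K^n:
 x\in V(\cG),\ \dim N_{\cG}(x)=\rho,\ \xi\in N_{\cG}(x)\}.
\]

\begin{lemma}[Size of the strata]\label{lem:conormal}
Each $Z_\rho$ has type $nd$ and dimension at most $n$.
\end{lemma}

\begin{proof}
Let $M(x)$ be the matrix with rows $\nabla G(x)$, and let $M'(x,\xi)$ be $M(x)$
with the row $\xi$ appended. Then $Z_\rho$ is given by the closed conditions
$x\in V(\cG)$ and $\rank M'\le\rho$, together with the open condition
$\rank M\ge\rho$. The matrix $M'$ has $n$ columns and entries of degree at most
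$d$, so its minors have degree at most $nd$.

The image of $Z_\rho$ under $(x,\xi)\mapsto x$ is the locally closed set
$\{x\in V(\cG):\rank M(x)=\rho\}$. Its tangent space at any point $x$ lies in
$\ker M(x)$, so it has dimension at most $n-\rho$. The fibers have dimension
$\rho$.
\end{proof}

\section{The local estimate and arithmetic globalization}\label{sec:local}

Let $K=\overline{\F}_q$ and $d\ge1$. Let $F$ be uniform among the polynomials of
degree at most $d$ in $\F_q[z_1,\ldots,z_n]$. The coordinates on
$K^n\times K^n$ are $(z,\xi)$, and $\partial_i=\partial/\partial z_i$.

\subsection{Decoupling in one variable}

\begin{proposition}[Decoupled sieve]\label{prop:sieve}
Let $Z\subseteq K^n\times K^n$ have type $D\ge d$ and dimension at most $n$. The
set
\[
 E(F)=\{x\in K^n:F(x)=0,\ (x,\nabla F(x))\in Z\}
\]
is infinite with probability at most $n^2D^{2n}q^{-d}$.
\end{proposition}

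\begin{proof}
If $E(F)$ is infinite, one of the $n$ coordinates takes infinitely many values
on it. The hypotheses are preserved when the $z_i$ and the $\xi_i$ are permuted
in the same way. So it suffices to show that $t=z_n$ takes infinitely many
values on $E(F)$ with probability at most $nD^{2n}q^{-d}$.

Write
\begin{equation}\label{eq:decomposition}
 F=F_0+z_1g_1(t)+\cdots+z_{n-1}g_{n-1}(t)+g_n(t),
\end{equation}
where $F_0$ collects the monomials of degree at least two in
$z_1,\ldots,z_{n-1}$. The polynomials $F_0,g_1,\ldots,g_n$ use disjoint sets of
coefficients of $F$, so they are independent. Each $g_i$ has at least $d$
coefficients, so it equals any given polynomial with probability at most
$q^{-d}$. Put
\[
 h_i=\partial_iF-\xi_i=(\partial_iF_0-\xi_i)+g_i(t)\quad(1\le i<n),
 \qquad h_n=F.
\]
For every $i\le n$, the difference $h_i-g_i(t)$ is determined by
$F_0,g_1,\ldots,g_{i-1}$. Let $W_0=Z$ and $W_i=W_{i-1}\cap V(h_i)$. Each $W_i$
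has type $D$, and $(x,\nabla F(x))\in W_n$ for every $x\in E(F)$.

Call an irreducible set \emph{horizontal} if $t$ is nonconstant on it. Then $t$
takes infinitely many values on it. Say that \emph{step $i$ fails} if $h_i$
vanishes identically on some horizontal component of $W_{i-1}$.

Condition on $F_0,g_1,\ldots,g_{i-1}$. This fixes $h_i-g_i(t)$ and $W_{i-1}$,
and $W_{i-1}$ has at most $D^{2n}$ components by Lemma~\ref{lem:components}. For
each horizontal component, at most one choice of $g_i$ makes $h_i$ vanish on it,
because two such choices would agree at infinitely many values of $t$. Hence
step $i$ fails with probability at most $D^{2n}q^{-d}$, and some step fails with
probability at most $nD^{2n}q^{-d}$.

Suppose that no step fails. A horizontal component of $W_i$ lies in a component
of $W_{i-1}$. That component is horizontal too, so $h_i$ does not vanish
identically on it, and the inclusion is strict. By induction, the horizontal
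components of $W_i$ have dimension at most $n-i$. A point is not horizontal, so
$W_n$ has no horizontal component. Thus $t$ takes finitely many values on $W_n$,
and therefore on $E(F)$.
\end{proof}

\begin{corollary}[Local estimate]\label{cor:local}
For every finite set $\cG\subseteq K[z_1,\ldots,z_n]$ of polynomials of degree
at most $d$, the set
\[
 T_{\cG}(F)=\{x\in V(\cG):F(x)=0,\ \nabla F(x)\in N_{\cG}(x)\}
\]
is infinite with probability at most $(n+1)^3(nd)^{2n}q^{-d}$.
\end{corollary}

\begin{proof}
The set $T_{\cG}(F)$ is the union of the sets $E(F)$ attached to
$Z_0,\ldots,Z_n$. By Lemma~\ref{lem:conormal}, Proposition~\ref{prop:sieve}
applies to each of them with $D=nd$.
\end{proof}

\subsection{Passing to the arithmetic family}

Consider one of the $n+1$ standard affine charts of $\Pj^n_K$. Dehomogenize the
forms in the definition of $d_0$ and reduce them to $K$. This gives a finite set
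$\cG$ of polynomials of degree at most $d_0$ such that, on the chart, $X$ is an
open subscheme of the scheme defined by $\cG$. At a point $x\in X(K)$ of the
chart we therefore have
\begin{equation}\label{eq:cotangent}
 \fm_x/\fm_x^2\cong K^n/N_{\cG}(x),
\end{equation}
and a polynomial vanishing at $x$ corresponds to the class of its gradient at
$x$. Dehomogenization also turns a uniform $f\in S_{d,q}$ into a uniform
polynomial $F$ of degree at most $d$.

\begin{proof}[Proof of Theorem~\ref{thm:jet}]
By \eqref{eq:jets} and \eqref{eq:cotangent}, the part of $J_m(f)$ in a chart is
contained in $T_{\cG}(F)$. If $J_m(f)$ is infinite, it is infinite in some
chart. Since $d\ge d_0$, Corollary~\ref{cor:local} and a union bound over the
$n+1$ charts give the first inequality in \eqref{eq:main}.

The integer $\lambda_m(d)$ is less than $d+1$, so $d-\lambda_m(d)\ge0$. Also
$d-\lambda_m(d)\ge(d-m)/(m+1)$. As $q\ge2$, for every $d\ge1$ we get
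\begin{equation}\label{eq:absorb}
 B(d)\,q^{\lambda_m(d)-d}\le B(d)\,2^{-(d-m)/(m+1)}\le C_m,
\end{equation}
with $C_m$ finite because $B$ is a polynomial. This is the second inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poonen}]
Take $m=1$, for which $\lambda_1(d)=\ceil{d/2}$. If
$\ceil{d/2}\ge A+\log_2C_1$, then $C_1q^{-\ceil{d/2}}\le q^{-A}$. The case $A=2$
gives \eqref{eq:conjecture} with $c=2$.
\end{proof}

\section{Complete intersections, consequences, and context}\label{sec:ci}

Corollary~\ref{cor:local} asks nothing of $\cG$ beyond a degree bound. We may
therefore put the earlier random equations into $\cG$.

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Order the forms so that $d_1\le\cdots\le d_c$. Fix a chart, with $\cG$ as in
\eqref{eq:cotangent}. Let $F_1,\ldots,F_c$ be the dehomogenized forms, and put
$\cG_i=\cG\cup\{F_1,\ldots,F_{i-1}\}$. At a point $x$ of $\Sigma_c(\mathbf f)$ in
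the chart, the gradients $\nabla F_i(x)$ are dependent modulo $N_{\cG}(x)$. So
one of them lies in the span of $N_{\cG}(x)$ and the preceding ones. That is,
$x\in T_{\cG_i}(F_i)$ for some $i$.

Given $f_1,\ldots,f_{i-1}$, the set $\cG_i$ is fixed and its members have degree
at most $d_i$, while $F_i$ is still uniform. Apply Corollary~\ref{cor:local}
with $d=d_i$, and sum over $i$ and the charts. This gives the first inequality
in \eqref{eq:ci}. The second is \eqref{eq:absorb} with $m=1$, and the third is
immediate.
\end{proof}

\subsection{Consequences, comparisons, and scope}

\subsubsection{Exponential decay}

Fix $0<\eta<1$. For large $d$ we have
$cB(d)\le2^{(1-\eta)d}\le q^{(1-\eta)d}$. Beyond a degree threshold independent
of $q$ and $m$, the probabilities in Theorems~\ref{thm:jet} and~\ref{thm:ci} are
thus at most $q^{-\eta d}$ and $q^{-\eta d_{\min}}$. The corresponding ranges in
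\cite{ZY} are $\eta<m/(m+1)$ and $\eta<1/2$.

\subsubsection{Comparison with Poonen's decoupling}

Poonen separates the derivatives by adding terms $g_i^pt_i$, where $p$ is the
characteristic. Then $g_i$ has degree about $d/p$, and a step fails with
probability about $q^{-d/p}$ for each component. This is too weak when $d$ and
$p$ are comparable. In \eqref{eq:decomposition}, the polynomial $g_i(t)$ is
killed by $\partial_1,\ldots,\partial_{n-1}$ in every characteristic, and it may
have degree $d-1$. In exchange we give up $\partial_nF$ and the components on
which $t$ is constant. Neither is needed to rule out a curve along which $t$
varies.

\subsubsection{Dependencies and scope}

The proofs use neither integrality nor smoothness of $\cX$. Smoothness serves
only to interpret the condition $f_x\in\fm_x^2$ as singularity of the section.

The finite field enters Proposition~\ref{prop:sieve} only through the bound
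$q^{-d}$ for the chance that $g_i$ takes a given value. Suppose instead that $K$
is any algebraically closed field and that the coefficients of $F$ are
independent, each having finite range and taking no value with probability
greater than $\alpha$. Then Proposition~\ref{prop:sieve} and
Corollary~\ref{cor:local} hold with $\alpha^d$ in place of $q^{-d}$, by the same
proofs. For example, a complex hypersurface of degree $d$ in $\Pj^n$ with
independent uniform coefficients $\pm1$ has a positive-dimensional singular
locus with probability at most $B(d)2^{-d}$. For large $d$ this improves the
bound $n(n+1)d^{n-1}2^{-\floor{(d-1)/3}-1}$ of Ono and Swaminathan
\cite[Theorem~1.3]{OS}.

\subsubsection{Relation to previous work}\label{sec:literature}

The framework of Proposition~\ref{prop:sieve} comes from the proof of
\cite[Lemma~2.6]{Poonen}. That proof reveals the random blocks in turn, counts
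components by B\'ezout's theorem, and observes that a nonzero polynomial in a
nonconstant coordinate cannot vanish on a component. Slavov \cite{Slavov}
applied Poonen's decoupling to hypersurfaces with high-dimensional singular
locus, and Bucur and Kedlaya \cite{BK} extended the sieve to complete
intersections. Erman and Wood \cite{EW} also control only some of the components
at each step. Ono and Swaminathan \cite{OS} obtain independent blocks by
partitioning the coefficients, as we do, with a partition given by exponents
modulo $p$. Lemma~\ref{lem:components} is a standard form of the B\'ezout
inequality (see \cite{Heintz}), and the dimension count in
Lemma~\ref{lem:conormal} is the classical one for conormal varieties (see
\cite{Kleiman}).

The jet and complete-intersection estimates were formulated and first proved by
Zhang and Yang \cite{ZY}. Their proof also singles out a coordinate that varies
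on a singular curve, and we follow them in ordering the equations of a complete
intersection by degree. They slice by a random irreducible polynomial in that
coordinate and recurse. This requires \'etale charts of controlled degree,
filtered normal forms, an analysis of curves at the boundary, a tower of normal
derivatives, and Jacobian-pivot charts. Here the decomposition
\eqref{eq:decomposition} replaces the slicing and the recursion, and the
conormal strata replace both kinds of charts. Higher derivatives are unnecessary
because the first-order exponent $d$ is already at least $\lambda_m(d)$ for
every $m$. No result of \cite{ZY} is used.

\end{document}
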